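# Holomorphic nilpotent orbits, Lipschitz graphs, and normal Kähler spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that the closure of a holomorphic nilpotent orbit in a semisimple Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ of hermitian type projects homeomorphically onto an affine variety in $\mathfrak p$, and thereby becomes a normal stratified Kähler space. We give a short proof which treats all Lie algebras at once and uses no classification. The Killing form is non-positive on pairs of points of the closure, so the closure is the graph of a $1$-Lipschitz map. Normality comes from unique factorization of polynomials. The converse part of the theorem is obtained in a stronger form: in a simple Lie algebra, every pseudoholomorphic nilpotent orbit is holomorphic or antiholomorphic.

## Introduction

Kähler quantization of a singular phase space calls for a complex structure which extends across the singularities and remains compatible with the Poisson bracket. Huebschmann [9] introduced *stratified Kähler spaces* for this purpose and found a basic supply of them among the closures of real nilpotent orbits.

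The smallest example is the half-cone $x_0=\sqrt{x_1^2+x_2^2}$ in $\mathfrak{sl}(2,\mathbb R)$, which becomes the complex line when $x_0$ is forgotten. There is a reason for the injectivity of this projection which needs no formula for $x_0$. The half-cone is a forward light cone for the Killing form, and no two of its points are timelike separated. We will see that the same reason applies in general.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be semisimple of hermitian type, so that $\mathfrak p$ is a complex vector space. An adjoint orbit is *pseudoholomorphic* if it projects diffeomorphically onto its image in $\mathfrak p$. It is *holomorphic* if, in addition, the induced complex structure and the symplectic form of the orbit make a positive Kähler structure. The main theorem of [9], Theorem 3.2.1 there, says that *the closure of a holomorphic nilpotent orbit consists of finitely many holomorphic orbits, projects homeomorphically onto an affine variety, and is a normal stratified Kähler space*. For simple $\mathfrak g$ it adds that a pseudoholomorphic nilpotent orbit whose closure projects homeomorphically is holomorphic or antiholomorphic.

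The argument in [9] goes through the relative root system and the lists of real nilpotent orbits in the classical and exceptional Lie algebras. Normality is checked there for determinantal varieties, quadrics, and the exceptional varieties in turn. Earlier, Vergne [16] had used Kronheimer's instanton flow to show that the orbits attached to $\mathfrak p^+$ by the Kostant–Sekiguchi correspondence project diffeomorphically. More recently, Chen and Nadler [4] used hyperkähler quotients to lift that correspondence to a homeomorphism of nilpotent cones in the classical types.

None of these tools is needed here. Write $\kappa$ for the Killing form. A single $\mathfrak{sl}(2)$-triple shows that $\kappa(x,y)\le0$ for any two points $x,y$ of the closure. Since $\kappa(x,x)=\kappa(y,y)=0$, this means
$$|x_{\mathfrak k}-y_{\mathfrak k}|\le|x_{\mathfrak p}-y_{\mathfrak p}|,$$
and so *the projection is a bi-Lipschitz embedding of the whole closure*. A comparison of tangent spaces then identifies the image of each orbit with a $K^{\mathbb C}$-orbit, and one divisibility argument gives the normality of all the closures. The converse is a dimension count.

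Several of the ingredients are known. The link between invariant cones, nilpotent orbits, and triples compatible with the complex structure (the $H_1$-condition of Satake [13]) is due to Hilgert, Neeb and Ørsted [8]; see also Alldridge [1, §2.3]. The inequality $\kappa(x,y)\le 0$ is implicit in that theory, where the nilpotent elements of the maximal invariant cone are known to lie in its dual cone [1], [12]. Turning such an inequality into a Lipschitz graph is Minty's device from the theory of monotone operators [11]. Our normality argument combines the multiplicity-freeness theorem of Hua, Kostant and Schmid [14] with Vust's method of testing normality on highest weight vectors [17]. We prove what we need of all this directly. As far as we know, what is new is the application of the Lipschitz estimate to the projection, the resulting uniform proof, and the stronger converse.

Section 1 recalls the notion of normal Kähler space. Section 2 states the theorem and contains two lemmas of linear algebra. Section 3 proves the assertions about closures, and Section 4 proves the converse. Section 5 is not needed for the theorem. It recovers the principal orbit and points out that the converse corrects the list of pseudoholomorphic orbits in [9].

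**Table of contents**

1. Stratified Kähler spaces
2. Holomorphic and pseudoholomorphic orbits
3. The closure of a holomorphic nilpotent orbit
4. Pseudoholomorphic nilpotent orbits in simple Lie algebras
5. Complements and comparison with earlier work

References

## 1. Stratified Kähler spaces

We take the following definitions from [15] and [9, §§1–2]. No result of [9] will be used.

A *stratified symplectic space* is a stratified space $N$ with symplectic strata, together with a Poisson algebra $C^\infty(N)$ of continuous functions such that restriction to any stratum $Y$ is a Poisson map into the smooth functions on $Y$. A function on an open subset of $N$ is *smooth* if it agrees locally with members of $C^\infty(N,\mathbb C)$.

Let $\Omega^1(N)$ be the module of formal differentials of $C^\infty(N,\mathbb C)$, modulo those which vanish at every point. The element $a\,d\varphi$ acts on functions as the derivation $a\{\varphi,\cdot\}$, and $\Omega^1(N)$ carries the Lie bracket
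$$[a\,d\varphi,b\,d\psi]=a\{\varphi,b\}\,d\psi+b\{a,\psi\}\,d\varphi+ab\,d\{\varphi,\psi\}.\tag{1.1}$$

A positive *stratified Kähler polarization* is a submodule $P\subseteq\Omega^1(N)$ which is closed under (1.1) and has the following property. On each stratum $Y$, the vector fields defined by $P$ generate the module of sections of $T^{0,1}Y$, for a complex structure which makes $Y$ a positive Kähler manifold. A smooth function on an open subset is *polarized* if $P$ annihilates it.

Suppose that $N$ is also a normal complex analytic space. These data form a *normal complex analytic stratified Kähler structure*, and $N$ is a *normal Kähler space*, if the given stratification refines the complex analytic one and the polarized functions are exactly the holomorphic functions.

Apart from the elementary theory of Lie algebras and algebraic groups, we use three textbook facts.

**(1.2)** A real semisimple Lie algebra has finitely many nilpotent orbits. If $\vartheta$ is a Cartan involution, each non-zero nilpotent orbit contains the element $e$ of an $\mathfrak{sl}(2)$-triple $(e,f,h)$ with $f=-\vartheta e$. See [5, Ch. 9].

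**(1.3)** A normal complex variety is normal as a complex analytic space [7, XII, 2.1]. On a normal complex space, a continuous function which is holomorphic off a nowhere dense analytic subset is holomorphic [6, Ch. 7].

**(1.4)** If $Y$ and $Y'\subseteq\overline Y\setminus Y$ are semialgebraic submanifolds of $\mathbb R^n$, then Whitney's conditions for the pair hold on a dense subset of $Y'$. See [3, §9.7].

## 2. Holomorphic and pseudoholomorphic orbits

### 2.1. Lie algebras of hermitian type

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a real semisimple Lie algebra with Cartan involution $\vartheta$. Let $z$ be a central element of $\mathfrak k$ such that $J=\operatorname{ad}z|_{\mathfrak p}$ satisfies $J^2=-1$. The pair $(\mathfrak g,z)$ is said to be of *hermitian type*.

Write $G$ for the adjoint group, $x=x_{\mathfrak k}+x_{\mathfrak p}$, and $\pi(x)=x_{\mathfrak p}$. Let $\kappa$ be a positive multiple of the Killing form, and put $\langle x,y\rangle=-\kappa(x,\vartheta y)$. This is an inner product which agrees with $\kappa$ on $\mathfrak p$, and
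$$\kappa(x,x)=|x_{\mathfrak p}|^2-|x_{\mathfrak k}|^2.\tag{2.1.1}$$

The eigenspaces of $\operatorname{ad}z$ for $-i,0,i$ give a grading $\mathfrak g^{\mathbb C}=\mathfrak p^-\oplus\mathfrak k^{\mathbb C}\oplus\mathfrak p^+$. In particular $\mathfrak p^\pm$ are abelian. We identify $(\mathfrak p,J)$ with $\mathfrak p^+$ by $v\mapsto v-iJv$. Let $G^{\mathbb C}$ be the adjoint group of $\mathfrak g^{\mathbb C}$, and let $K^{\mathbb C}$ be the identity component of the centralizer of $z$ in $G^{\mathbb C}$. This is a reductive group with Lie algebra $\mathfrak k^{\mathbb C}$, and it acts complex linearly on $\mathfrak p$.

For $x\in\mathfrak g$, define the operator
$$A_x=-J\circ\operatorname{ad}x_{\mathfrak k}|_{\mathfrak p}.$$
It is the product of two commuting skew operators. Hence it is symmetric and commutes with $J$. For $v,w\in\mathfrak p$,
$$[x_{\mathfrak k},v]=JA_xv,\qquad \langle A_xv,w\rangle=\kappa(x,[v,Jw]).\tag{2.1.2}$$

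We identify $\mathfrak g$ with its dual by $\kappa$. The Poisson bracket of the linear functions $\kappa(a,\cdot)$ and $\kappa(b,\cdot)$ is then $\kappa([a,b],\cdot)$. An orbit $\mathcal O$ has tangent spaces $T_x\mathcal O=[\mathfrak g,x]$ and symplectic form
$$\omega([a,x],[b,x])=\kappa(x,[a,b]).$$

### 2.2. The induced metric

**Lemma 2.2.1.** *Let $\mathcal O$ be an orbit on which $\pi$ is an immersion. Then $\pi(T_x\mathcal O)=A_x\mathfrak p$ for all $x\in\mathcal O$, so $\mathcal O$ inherits a complex structure $J$ from $\mathfrak p$. The form $\omega(\cdot,J\cdot)$ is a possibly indefinite Kähler metric. If $A_x\ge0$ for one $x\in\mathcal O$, this metric is positive. If it is positive, then $A_x\geq 0$ for all $x\in\mathcal O$.*

*Proof.* For $t\in T_x\mathcal O$ and $v\in\mathfrak p$ we have $\omega(t,[v,x])=-\kappa(t,v)$. The $\omega$-orthogonal complement of $[\mathfrak p,x]$ is therefore $T_x\mathcal O\cap\mathfrak k$, which is zero by hypothesis. Thus $T_x\mathcal O=[\mathfrak p,x]$.

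By (2.1.2), $\pi[v,x]=-JA_xv$. So $\pi(T_x\mathcal O)$ is the complex subspace $A_x\mathfrak p$, and $\pi$ immerses $\mathcal O$ as a complex submanifold, with $J[v,x]=[Jv,x]$. Again by (2.1.2),
$$\omega([v,x],J[w,x])=\langle A_xv,w\rangle .$$
This form is symmetric. It is non-degenerate because $\omega$ is, so its signature is constant on the connected manifold $\mathcal O$. ∎

An orbit $\mathcal O$ is *pseudoholomorphic* if $\pi|_{\mathcal O}$ is a diffeomorphism onto its image. It is *holomorphic* if, moreover, the metric of Lemma 2.2.1 is positive. It is *antiholomorphic* if it is holomorphic with respect to $-z$. The signs agree with those of [9, 3.2.2]: for the standard basis $E,F,H$ of $\mathfrak{sl}(2,\mathbb R)$ and $z=\frac12(E-F)$, we have $A_E=1$, and the orbit of $E$ is holomorphic.

We can now state the theorem. Closures are taken in the ordinary topology.

**Theorem 2.2.2.** *Let $(\mathfrak g,z)$ be a semisimple Lie algebra of hermitian type, and let $\mathcal O$ be a holomorphic nilpotent orbit.*

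(i) *The projection $\pi$ maps $\overline{\mathcal O}$ homeomorphically onto its image. In fact $|x-y|\le\sqrt2\,|\pi x-\pi y|$ for all $x,y\in\overline{\mathcal O}$.*

(ii) *The closure $\overline{\mathcal O}$ is a union of finitely many holomorphic nilpotent orbits. Each of them is mapped diffeomorphically onto a $K^{\mathbb C}$-orbit.*

(iii) *The image $\pi(\overline{\mathcal O})$ is a normal complex affine variety.*

(iv) *The resulting complex analytic structure on $\overline{\mathcal O}$ and the Lie–Poisson structure form a normal complex analytic stratified Kähler structure.*

*Furthermore:*

(v) *If $\mathfrak g$ is simple, every pseudoholomorphic nilpotent orbit is holomorphic or antiholomorphic.*

This contains Theorem 3.2.1 of [9], where (v) carries the additional hypothesis that $\pi$ be a homeomorphism on the closure of the orbit.

### 2.3. Invariant triples

Let $(e,f,h)$ be a triple as in (1.2), so that $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$ and $f=-\vartheta e$. Then $e_{\mathfrak k}=\frac12(e-f)$, and $h$ and $v=e+f$ lie in $\mathfrak p$. The relations give
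$$[e_{\mathfrak k},v]=h,\qquad[e_{\mathfrak k},h]=-v,\qquad[v,h]=2(f-e).\tag{2.3.1}$$
Put
$$X=\tfrac12(v-ih)\in\mathfrak p^{\mathbb C},\qquad H=-2ie_{\mathfrak k}\in\mathfrak k^{\mathbb C}.$$
By (2.3.1), $(X,\overline X,H)$ is an $\mathfrak{sl}(2)$-triple with the same complex span as $(e,f,h)$. The operator $\operatorname{ad}H$ preserves $\mathfrak k^{\mathbb C}$ and $\mathfrak p^\pm$. By (2.1.2),
$$\operatorname{ad}H=\pm2A_e\quad\text{on }\mathfrak p^\pm.\tag{2.3.2}$$

**Lemma 2.3.3.** *The following are equivalent:*

(a) $A_e\ge0$;

(b) *$2$ is not an eigenvalue of $\operatorname{ad}H$ on $\mathfrak p^-$;*

(c) *$X\in\mathfrak p^+$, that is, $h=Jv$.*

*When they hold, $(\operatorname{ad}e)^3=0$.*

*Proof.* By (2.3.2), (a) implies (b). The $\mathfrak p^-$-component $X^-$ of $X$ satisfies $[H,X^-]=2X^-$, so (b) implies (c).

Assume (c). Then $\operatorname{ad}X$ kills $\mathfrak p^+$. So every eigenvector of $\operatorname{ad}H$ in $\mathfrak p^+$ is a highest weight vector for the triple, and its eigenvalue is non-negative. This gives (a).

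Finally, $\operatorname{ad}X$ raises the degree in $\mathfrak p^-\oplus\mathfrak k^{\mathbb C}\oplus\mathfrak p^+$, so its cube is zero. The same holds for $e$, since $e$ and $X$ are non-zero nilpotent elements of one copy of $\mathfrak{sl}(2,\mathbb C)$ and hence conjugate. ∎

## 3. The closure of a holomorphic nilpotent orbit

Put
$$\mathcal C=\{x\in\mathfrak g:\ x\text{ is nilpotent and }A_{gx}\ge0\text{ for all }g\in G\}.$$
This set is closed and $G$-invariant. By Lemma 2.2.1 it contains every holomorphic nilpotent orbit, and therefore also the closure of such an orbit.

### 3.1. The Lipschitz estimate

**Proposition 3.1.1.** *For $x,y\in\mathcal C$ we have $\kappa(x,y)\le0$, and*
$$|x_{\mathfrak k}-y_{\mathfrak k}|\le|x_{\mathfrak p}-y_{\mathfrak p}|.\tag{3.1.2}$$
*Consequently $\pi$ maps $\mathcal C$ homeomorphically onto a closed subset of $\mathfrak p$.*

*Proof.* In proving the first inequality we may assume $x\ne0$. By invariance and (1.2), we may then assume that $x=e$ belongs to a triple as in 2.3. Lemma 2.3.3 gives $h=Jv$. By (2.1.2) and (2.3.1), every $y\in\mathcal C$ therefore satisfies
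$$0\le\langle A_yv,v\rangle=\kappa(y,[v,h])=2\kappa(y,f-e).$$
Apply this to $\exp(-t\operatorname{ad}h)\,y$, which also lies in $\mathcal C$. We obtain $\kappa(y,e)\le\exp(-4t)\,\kappa(y,f)$ for all real $t$. Letting $t\to\infty$ gives $\kappa(y,e)\le0$.

Nilpotent elements are isotropic for $\kappa$. Hence $\kappa(x-y,x-y)=-2\kappa(x,y)\ge0$, which by (2.1.1) is (3.1.2). It follows that
$$|\pi x-\pi y|\le|x-y|\le\sqrt2\,|\pi x-\pi y|\qquad(x,y\in\mathcal C).$$
Since $\mathcal C$ is complete, its image is closed. ∎

### 3.2. The image of an orbit

**Proposition 3.2.1.** *Every orbit $\mathcal O\subseteq\mathcal C$ is holomorphic, and $\pi$ maps it diffeomorphically onto a $K^{\mathbb C}$-orbit.*

*Proof.* Differentiating (3.1.2) along curves in $\mathcal O$ shows that $\pi|_{\mathcal O}$ is an immersion. We claim that, for every $x\in\mathcal O$,
$$\pi(T_x\mathcal O)=[\mathfrak k,x_{\mathfrak p}]+J[\mathfrak k,x_{\mathfrak p}].\tag{3.2.2}$$
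The right side is the tangent space to the $K^{\mathbb C}$-orbit of $x_{\mathfrak p}$.

By Lemma 2.2.1 the left side is the complex subspace $A_x\mathfrak p$. It contains $\pi[\mathfrak k,x]=[\mathfrak k,x_{\mathfrak p}]$, so it contains the right side.

For the other inclusion, let $w\in\mathfrak p$ be orthogonal to the right side. By invariance of $\kappa$, this means $[x_{\mathfrak p},w]=[x_{\mathfrak p},Jw]=0$. Thus $u=[x,w]$ equals $JA_xw\in\mathfrak p$, and $[x,Jw]=Ju$. By (1.2) and Lemma 2.3.3 we have $(\operatorname{ad}x)^3=0$, whence
$$0=\kappa\big((\operatorname{ad}x)^3w,Jw\big)=-\kappa([x,u],Ju)=-\langle A_xu,u\rangle=-\langle A_x^3w,w\rangle .$$
As $A_x\ge0$, this forces $A_xw=0$. So $w$ is orthogonal to $A_x\mathfrak p$, and (3.2.2) is proved.

By (3.2.2), the vector fields of $\mathfrak k^{\mathbb C}$ are tangent to the immersed manifold $\pi(\mathcal O)$ and span its tangent spaces. Let $\xi$ run through a small ball in a complement of the stabilizer of $x_{\mathfrak p}$ in $\mathfrak k^{\mathbb C}$. Then $\xi\mapsto\exp(\xi)x_{\mathfrak p}$ is a chart both for $\pi(\mathcal O)$ and for the $K^{\mathbb C}$-orbit of $x_{\mathfrak p}$. Since $\mathcal O$ is connected, $\pi$ maps it diffeomorphically onto an open subset of a single $K^{\mathbb C}$-orbit $\Sigma$.

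This applies to every orbit in $\mathcal C$. Hence $\Sigma\cap\pi(\mathcal C)$ is a disjoint union of open subsets of $\Sigma$, one of which is $\pi(\mathcal O)$. By Proposition 3.1.1 this union is also closed in $\Sigma$. Since $\Sigma$ is connected, $\pi(\mathcal O)=\Sigma$.

An orbit of an algebraic group is a locally closed smooth subvariety, so $\mathcal O$ is pseudoholomorphic. It is holomorphic by Lemma 2.2.1. ∎

### 3.3. Normality

Let $B$ be a Borel subgroup of $K^{\mathbb C}$, with Lie algebra $\mathfrak b$.

**Lemma 3.3.1.** *The group $B$ has a dense orbit in $\mathfrak p^+$.*

*Proof.* The subalgebra $\mathfrak k^{\mathbb C}\oplus\mathfrak p^-$ is parabolic, so $\mathfrak b'=\mathfrak b\oplus\mathfrak p^-$ is a Borel subalgebra of $\mathfrak g^{\mathbb C}$. Consider the Zariski open set
$$U=\{g\in G^{\mathbb C}:\ \mathfrak k^{\mathbb C}+g\mathfrak b'=\mathfrak g^{\mathbb C}\}.$$
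In an Iwasawa decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$, the solvable subalgebra $\mathfrak a\oplus\mathfrak n$ lies in some conjugate of $\mathfrak b'$. So $U$ is non-empty, hence dense, and it meets the neighbourhood $K^{\mathbb C}\exp(\mathfrak p^+)\exp(\mathfrak p^-)$ of the identity. It is stable under $K^{\mathbb C}$ on the left and under $\exp(\mathfrak p^-)$ on the right. Therefore it contains $\exp w$ for some $w\in\mathfrak p^+$.

Thus $\mathfrak g^{\mathbb C}=\exp(-w)\mathfrak k^{\mathbb C}+\mathfrak b'$. So every $w'\in\mathfrak p^+$ can be written as
$$w'=\xi+[\xi,w]+\beta,\qquad\xi\in\mathfrak k^{\mathbb C},\ \beta\in\mathfrak b'.$$
Comparing components gives $\xi\in\mathfrak b$ and $w'=[\xi,w]$. Hence $[\mathfrak b,w]=\mathfrak p^+$, and the orbit $Bw$ is Zariski open. ∎

**Proposition 3.3.2.** *Every irreducible $K^{\mathbb C}$-stable closed subvariety $Y\subseteq\mathfrak p^+$ is normal.*

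*Proof.* Let $R=\mathbb C[Y]$, and let $\widetilde R$ be its normalization. Both are rational $K^{\mathbb C}$-modules, and so completely reducible. Suppose $\widetilde R\neq R$. Then an invariant complement of $R$ contains a $B$-eigenvector $F$. The conductor $\{c\in R:c\widetilde R\subseteq R\}$ is a non-zero submodule, so it contains a $B$-eigenvector $c$.

Choose an equivariant linear section of the restriction map $\mathbb C[\mathfrak p^+]\to R$. For $n\ge0$, let $p_n$ be the image of $cF^n\in R$ under this section. For $n\geq1$, the polynomials $p_1^n$ and $p_0^{n-1}p_n$ are $B$-eigenvectors of the same weight. By Lemma 3.3.1 their quotient is constant.

So $p_0^{n-1}$ divides $p_1^n$ for every $n\ge1$. By unique factorization, $p_0$ divides $p_1$. Then $F$ is the restriction of the polynomial $p_1/p_0$, and $F\in R$, a contradiction. ∎

### 3.4. The complex analytic stratified Kähler structure

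*Proof of Theorem 2.2.2* (i)–(iv). Let $\mathcal O$ be a holomorphic nilpotent orbit, and put $N=\overline{\mathcal O}\subseteq\mathcal C$. Proposition 3.1.1 gives (i). Proposition 3.2.1 and (1.2) give (ii).

Since $\pi|_{\mathcal C}$ is a closed embedding, $\pi(N)$ is the closure of the $K^{\mathbb C}$-orbit $\pi(\mathcal O)$. The ordinary closure of such an orbit is its Zariski closure, and it is irreducible. So Proposition 3.3.2 gives (iii). By (1.3), $N$ thereby becomes a normal complex analytic space.

It remains to prove (iv). The orbits in $N$ are finitely many semialgebraic manifolds, and the closure of each is a union of orbits. Whitney's conditions hold at some point of each smaller orbit by (1.4), and then at every point by homogeneity. So the orbits stratify $N$. This stratification refines the complex analytic one, because the strata are the orbits of the connected group $K^{\mathbb C}$, which acts on $\pi(N)$ by automorphisms.

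Let $C^\infty(N)$ consist of the restrictions of smooth functions on $\mathfrak g$. This algebra contains partitions of unity. Hamiltonian vector fields on $\mathfrak g$ are tangent to the orbits, so the Lie–Poisson bracket descends to $C^\infty(N)$ and makes $N$ a stratified symplectic space.

Choose a basis $a_1,\dots,a_m$ of $\mathfrak p^-$, and put $\zeta_j=\kappa(a_j,\cdot)$. These functions factor through $\pi$ and are complex linear coordinates on $(\mathfrak p,J)$. As $\mathfrak p^-$ is abelian,
$$\{\zeta_j,\zeta_k\}=0.\tag{3.4.1}$$
Let $P\subseteq\Omega^1(N)$ be the submodule generated by $d\zeta_1,\dots,d\zeta_m$. By (1.1) and (3.4.1), it is closed under the bracket.

Each stratum $Y$ is a positive Kähler manifold by (ii), and the $d\zeta_j$ span its $(1,0)$-covectors at every point. By (3.4.1), the vector fields $\{\zeta_j,\cdot\}$ are of type $(0,1)$. Since $\omega$ is non-degenerate, they span $T^{0,1}Y$ at every point, and hence generate its module of sections. Thus $P$ is a positive stratified Kähler polarization. Moreover, a smooth function is polarized exactly when it is holomorphic on every stratum.

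A holomorphic function on an open subset of $N$ is locally the restriction of a holomorphic function of the $\zeta_j$. It is therefore smooth and polarized. Conversely, a polarized function is continuous, and it is holomorphic off the nowhere dense analytic subset $N\setminus\mathcal O$. By normality and (1.3), it is holomorphic. This proves (iv). ∎

## 4. Pseudoholomorphic nilpotent orbits in simple Lie algebras

*Proof of Theorem 2.2.2* (v). Let $\mathfrak g$ be simple, and let $\mathcal O$ be a pseudoholomorphic nilpotent orbit. We may assume $\mathcal O\ne\{0\}$, so that $z\neq0$. Then $\mathfrak g^{\mathbb C}$ is simple. Otherwise $\mathfrak g$ would be a complex simple Lie algebra and $\mathfrak k$ a compact real form of it, which has no centre.

Choose $e\in\mathcal O$, and $X$ and $H$, as in 2.3. Let $\mathfrak g_j=\mathfrak k_j\oplus\mathfrak p_j$ be the eigenspace of $\operatorname{ad}H$ in $\mathfrak g^{\mathbb C}=\mathfrak k^{\mathbb C}\oplus\mathfrak p^{\mathbb C}$ for the integer $j$. We compute the real dimension of $\mathcal O$ in two ways. The dimensions of the eigenspaces are taken over $\mathbb C$.

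Under the copy of $\mathfrak{sl}(2,\mathbb C)$ spanned by the triple, $\mathfrak g^{\mathbb C}$ has $\dim\mathfrak g_0+\dim\mathfrak g_1$ irreducible summands. Each contributes one dimension to the kernel of $\operatorname{ad}e$. So
$$\dim\mathcal O=\dim\mathfrak g-\dim\mathfrak g_0-\dim\mathfrak g_1 .$$
On the other hand, Lemma 2.2.1 and (2.3.2) give
$$\dim\mathcal O=\operatorname{rank}A_e=\dim\mathfrak p-\dim\mathfrak p_0 .$$
Subtracting, we find $\sum_{j\ne0}\dim\mathfrak k_j=\dim\mathfrak g_1$.

The bijection $\operatorname{ad}X\colon\mathfrak g_{-1}\to\mathfrak g_1$ carries $\mathfrak k_{-1}$ onto $\mathfrak p_1$, because $X\in\mathfrak p^{\mathbb C}$. Hence $\dim\mathfrak g_1=\dim\mathfrak k_1+\dim\mathfrak k_{-1}$, and we conclude that
$$\mathfrak k_j=0\qquad\text{for }|j|\ge2.\tag{4.1}$$

Now put $W^\pm=\mathfrak p^\pm\cap\bigoplus_{j\ge2}\mathfrak g_j$. For $j\ge0$ we have $[\mathfrak k_j,W^\pm]\subseteq W^\pm$, and (4.1) gives $[\mathfrak p_j,W^\pm]=0$. So $W^+$ and $W^-$ are stable under the parabolic subalgebra $\bigoplus_{j\ge0}\mathfrak g_j$, and hence under a Borel subalgebra contained in it.

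The adjoint representation of $\mathfrak g^{\mathbb C}$ is irreducible, so this Borel subalgebra stabilizes exactly one line. By Lie's theorem, every non-zero stable subspace contains that line. As $W^+\cap W^-=0$, one of the two spaces is zero.

If $W^-=0$, then $A_e\ge0$ by Lemma 2.3.3, and $\mathcal O$ is holomorphic by Lemma 2.2.1. If $W^+=0$, the same reasoning with $-z$ in place of $z$ shows that $\mathcal O$ is antiholomorphic. ∎

## 5. Complements and comparison with earlier work

### 5.1. The principal orbit

The same method recovers Theorem 3.3.11 of [9].

**Proposition 5.1.1.** *We have $\pi(\mathcal C)=\mathfrak p$. Hence $\pi$ induces a bijection between the holomorphic nilpotent orbits and the $K^{\mathbb C}$-orbits in $\mathfrak p^+$. The orbit which corresponds to the open $K^{\mathbb C}$-orbit has closure $\mathcal C$.*

*Proof.* The tangent space of the orbit $Gz$ at $gz$ is $g\mathfrak p$. Since $\kappa$ is positive definite on this space, it meets $\mathfrak k$ only in zero. So $\pi|_{Gz}$ is a local diffeomorphism. As $A_z=1$, Lemma 2.2.1 gives $A_x\ge0$ on all of $Gz$.

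The semisimple orbit $Gz$ is closed, and $|x_{\mathfrak k}|^2=|x_{\mathfrak p}|^2+|z|^2$ on it. Thus $\pi|_{Gz}$ is proper, and therefore onto.

Given $w\in\mathfrak p$ and $\varepsilon>0$, choose $x_\varepsilon\in G(\varepsilon z)$ with $\pi x_\varepsilon=w$. Then $|x_\varepsilon|^2=2|w|^2+\varepsilon^2|z|^2$, and the eigenvalues of $\operatorname{ad}x_\varepsilon$ lie in $\{0,\pm i\varepsilon\}$. So the $x_\varepsilon$ have a limit point as $\varepsilon\to0$, and this point lies in $\mathcal C$ and projects to $w$.

The other assertions follow from Propositions 3.1.1 and 3.2.1 and Lemma 3.3.1. ∎

### 5.2. Orbits of mixed signature

In the version of [9] dated August 12, 2002, whose numbering we follow, Theorem 3.3.3 and Lemma 3.3.6 state that certain orbits $\mathcal O_{t,u}$ with $t,u>0$ are pseudoholomorphic without being holomorphic or antiholomorphic. Part (v) of Theorem 2.2.2 rules this out.

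The first case can be checked by hand. In $\mathfrak{sp}(2,\mathbb R)$, the projection $\pi$ takes a $4\times4$ matrix to its symmetric part. Put
$$D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad x=\begin{pmatrix}0&D\\0&0\end{pmatrix},\quad g=\begin{pmatrix}0&-\sigma\\ \sigma&0\end{pmatrix}.$$
Then $x$ generates $\mathcal O_{1,1}$, the matrix $g$ is symplectic, and $gxg^{-1}=x^{\mathrm t}$. So $x$ and $x^{\mathrm t}$ are distinct points of $\mathcal O_{1,1}$ with the same projection. The statement of Theorem 3.2.1 of [9] is unaffected, as the proof above shows.

### 5.3. The estimate for matrices

For $\mathfrak g=\mathfrak{su}(p,q)$ with its usual element $z$, the point of $\mathcal C$ over a complex $p\times q$ matrix $M$ is
$$\begin{pmatrix}i|M^*|&M\\M^*&-i|M|\end{pmatrix},\qquad |M|=(M^*M)^{1/2}.$$
In terms of the Hilbert–Schmidt norm, (3.1.2) then reads
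$$\big\||M|-|M'|\big\|^2+\big\||M^*|-|M'^*|\big\|^2\le2\,\|M-M'\|^2 .$$
This is Kittaneh's refinement [10] of an inequality of Araki and Yamagami [2]. Proposition 3.1.1 extends it to all Lie algebras of hermitian type.

## References

1. A. Alldridge, *Boundary orbit strata and faces of invariant cones and complex Olshanskii semigroups*, arXiv:0908.3426.
2. H. Araki and S. Yamagami, *An inequality for Hilbert–Schmidt norm*, Comm. Math. Phys. **81** (1981), 89–96.
3. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
4. T.-H. Chen and D. Nadler, *Real and symmetric matrices*, arXiv:2006.10279.
5. D. H. Collingwood and W. M. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
6. H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.
7. A. Grothendieck, *Revêtements étales et groupe fondamental (SGA 1)*, Lecture Notes in Math. 224, Springer, 1971.
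8. J. Hilgert, K.-H. Neeb and B. Ørsted, *The geometry of nilpotent coadjoint orbits of convex type in hermitian Lie algebras*, J. Lie Theory **4** (1994), 185–235.
9. J. Huebschmann, *Kähler spaces, nilpotent orbits, and singular reduction*, Mem. Amer. Math. Soc. **172** (2004), no. 814; arXiv:math/0104213.
10. F. Kittaneh, *Inequalities for the Schatten $p$-norm. III*, Comm. Math. Phys. **104** (1986), 307–310.
11. G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. **29** (1962), 341–346.
12. K.-H. Neeb and D. Oeh, *Elements in pointed invariant cones in Lie algebras and corresponding affine pairs*, arXiv:2110.07297.
13. I. Satake, *Algebraic Structures of Symmetric Domains*, Princeton University Press, 1980.
14. W. Schmid, *Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen Räumen*, Invent. Math. **9** (1969), 61–80.
15. R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. **134** (1991), 375–422.
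16. M. Vergne, *Instantons et correspondance de Kostant–Sekiguchi*, C. R. Acad. Sci. Paris Sér. I **320** (1995), 901–906.
17. Th. Vust, *Sur la théorie des invariants des groupes classiques*, Ann. Inst. Fourier **26** (1976), 1–31.
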